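# The sharp range of algebraic decay for the 3-D compressible Navier–Stokes equations with density-dependent viscosities in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compressible Navier–Stokes equations with viscosities $\alpha\rho^\delta$ and $\beta\rho^\delta$, $0<\delta<1$, in an arbitrary exterior domain, with no-slip or Navier-slip boundary conditions. For initial densities decaying like $|x|^{-\ell}$, earlier theorems need $\ell<1/(1-\delta)$. We prove local existence and uniqueness, without compatibility conditions, whenever
$$\ell(1-\delta)\le 2\qquad\text{or}\qquad 4\alpha+(\ell\delta+2)\beta>0 .$$
In particular, every algebraic rate is admissible when $\beta\ge0$. If both inequalities are strictly reversed, there are smooth finite-energy data with bounded velocity gradient for which no solution with Lipschitz velocity exists.

## 1. Introduction and Main Theorems

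The system under study is
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla P=\operatorname{div}\big(\rho^\delta Q(u)\big),\tag{1.1}$$
where $P=A\rho^\gamma$, $Q(u)=2\alpha D(u)+\beta\operatorname{div}u\,\mathbb I_3$, and $D(u)$ is the symmetric part of $\nabla u$. Throughout,
$$A>0,\quad \gamma\ge1,\quad 0<\delta<1,\quad \alpha>0,\quad 2\alpha+3\beta\ge0 .\tag{1.2}$$

**Problem Setting.** Let $\Omega\subset\mathbb R^3$ be a connected smooth open set whose complement is compact, possibly empty, and contained in $B_{R_0}$, $R_0\ge1$. We prescribe $(\rho,u)|_{t=0}=(\rho_0,u_0)$ and, on $\Gamma=\partial\Omega$,
$$u=0\qquad\text{or}\qquad u\cdot n=0,\quad (D(u)n+\vartheta u)_{\rm tan}=0 .\tag{1.3}$$
Here $\vartheta$ is any smooth matrix function. We call $u=0$, respectively $u\cdot n=0$, the *essential part* of (1.3).

Fix $q\in(3,6]$ and write $r=|x|$, $\langle x\rangle=(1+r^2)^{1/2}$. The density $\rho_0\in W^{1,q}_{\rm loc}(\overline\Omega)$ is positive on $\overline\Omega$ and belongs to one of two classes.

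**(S)** *Slow decay:* $\rho_0\in L^\infty$ and $\sup_x\|\nabla\rho_0^{(\delta-1)/2}\|_{L^q(\Omega\cap B_1(x))}<\infty$.

**(F)** *Fast decay:* for large $r$, $\rho_0=\rho_*e^{g}$, where $\rho_*=b(x/r)r^{-\ell}$, $b$ is smooth and positive, and $\|g(R\,\cdot)\|_{W^{1,q}(1<|y|<2)}\to0$ as $R\to\infty$. Moreover,
$$\varkappa:=\ell(1-\delta)-2>0,\qquad 4\alpha+(m+2)\beta>0,\qquad\text{where } m:=\ell\delta,\tag{1.4}$$
and $b$ is constant if $m>3$.

The second inequality in (1.4) is automatic if $\beta\ge0$ or $m<4$.

**Background.** For $0<\delta<1$, Xin and Zhu [18] solved the Cauchy problem with far-field vacuum locally in time. Liu and Zhong [14] treated the exterior of a simply connected obstacle, with slip conditions and a sign or smallness restriction on the friction. They assume $(\rho_0^{\gamma-1},u_0)\in H^3$, $\nabla\rho_0^{\delta-1}\in D^1\cap D^2$, $\nabla\rho_0^{(\delta-1)/2}\in L^4$, and three compatibility conditions.

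The strongest result we know in exterior domains is due to Li, Lü and Yuan [11], who build on work of Li and Li [10] in $\mathbb R^3$. They drop the sign restriction and work at the $H^2$ level, with $\nabla\rho_0^{(\delta-1)/2}\in L^6\cap D^1$ and one compatibility condition. For $\rho_0\sim r^{-\ell}$ the admissible ranges are
$$\frac{3}{2(\gamma-1)}<\ell<\frac1{2(1-\delta)}\ \text{ in [14]},\qquad \frac1{2\gamma-1-\delta}<\ell<\frac1{1-\delta}\ \text{ in [11]}.$$
The global spherically symmetric solutions of Chen, Zhang and Zhu [2] also have $\ell<1/(1-\delta)$. Thus these results allow finite mass only for $\delta>2/3$.

For constant viscosities, Li and Xin [13] propagated inhomogeneous Sobolev regularity for densities decaying no faster than $r^{-2}$. Class (S) is the analogue of their condition. Li, Wang and Xin [12] proved non-existence in such spaces for compactly supported densities.

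**Key Difficulties and Strategies.**

(i) In class (S), the momentum equation is uniformly parabolic on balls of radius comparable to $\rho_0^{(\delta-1)/2}$. We apply maximal regularity on these balls, in the spirit of Amann [1].

(ii) In class (F), the diffusion time $r^2\rho_0^{1-\delta}$ tends to zero at infinity, so the far field is essentially elliptic. When $m>3$, finite dissipation no longer prevents $\nabla u$ from growing. We compute all homogeneous solutions of $\operatorname{div}(r^{-m}Q(u))=0$. Superlinear ones with finite dissipation are ruled out by $4\alpha+(m+2)\beta>0$. Kondrat'ev's theory then gives decay of $Q(u)$, although $u$ may rotate at infinity. When the inequality is reversed, the same computation produces an obstruction to solvability.

**Main Results.** Cover $\Omega$ by $U_0=\Omega\cap B_{4R_0}$ and patches $U_j=x_j+h_jU$, $j\ge1$. Their enlargements are $U_0^*=\Omega\cap B_{5R_0}$ and $U_j^*=x_j+h_jU^*\Subset\Omega$. Put $x_0=0$, $h_0=1$.

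- In case (S), $H=\rho_0^{(\delta-1)/2}$ is bounded below, and Morrey's inequality gives $|H(x)-H(y)|\le C(1+|x-y|)$. Hence $h(x)=\inf_y(H(y)+C|x-y|)$ is Lipschitz and comparable to $H$. Take $U=B_1$, $U^*=B_2$ and $h_j=c\,h(x_j)$ with $c$ small, where the balls $B_{h_j/2}(x_j)$ form a Vitali covering of $\{r\ge2R_0\}$.
- In case (F), take $x_j=0$, $h_j=2^jR_0$, $U=\{1<|y|<4\}$ and $U^*=\{3/4<|y|<5\}$.

Write $i\sim j$ if $U_i^*\cap U_j^*\neq\emptyset$. Each patch has boundedly many neighbours, of comparable size. On $U_j^*$, $\rho_0$ is comparable to a constant and $c\le h_j\le C\langle x\rangle$. The local diffusion time
$$\tau_j=h_j^2\sup_{U_j}\rho_0^{1-\delta}$$
is comparable to $1$ in case (S) and to $h_j^{-\varkappa}$ in case (F).

Velocities $u$, forces $f$ and scalars $\sigma$ are rescaled by
$$u^j=h_j^{-1}u(x_j+h_j\,\cdot),\qquad f^j=h_jf(x_j+h_j\,\cdot),\qquad \sigma^j=\sigma(x_j+h_j\,\cdot).$$
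Their norms are taken over $U$ (over $U_0$ if $j=0$), and $L^pY$ means $L^p(0,T;Y)$. In both cases $\sup_j\|\nabla(\log\rho_0)^j\|_{L^q}<\infty$.

We fix exponents $\nu,\eta$ and a norm on sequences as follows.

- In case (S), $\nu=\eta$ is any number in $[0,2]$, and $\|a_j\|_\star=\sup_jh_j^\eta|a_j|$.
- In case (F), $\eta_0=(3-m)/2$, $\nu=\max\{\eta_0,0\}$, $\eta=\nu+\epsilon$, and $\|a_j\|_\star^2=\sum_jh_j^{2\eta}|a_j|^2$. Here $0<\epsilon<\min\{\varkappa,1\}/2$ is any sufficiently small number, as specified in §3.3.

The spaces $E_T$, $F_T$ and $\mathcal D$ are defined by
$$\begin{aligned}
[u]_j&=\tau_j\|u^j_t\|_{L^2L^q}+\|u^j\|_{L^2W^{2,q}}+\tau_j^{1/2}\|u^j\|_{L^\infty W^{1,q}},\\
\|u\|_{E_T}&=\sup_jh_j^\nu[u]_j+\big\|\,\|Q(u^j)\|_{L^2W^{1,q}}+\tau_j\|u_t^j\|_{L^2L^q}\big\|_\star,\\
\|f\|_{F_T}&=\big\|\,\|f^j\|_{L^2L^q}\big\|_\star,\qquad
\|u_0\|_{\mathcal D}=\big\|\tau_j^{1/2}\|u_0^j\|_{B^1_{q,2}}\big\|_\star .
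\end{aligned}$$
Elements of $\mathcal D$ are required to satisfy only the essential part of (1.3). Note that $H^2\subset B^1_{q,2}$. Finally, put
$$N(t)=\|\nabla u(t)\|_{L^\infty}+\|u(t)/\langle x\rangle\|_{L^\infty}.$$

**Definition 1.1.** A *strong solution* on $[0,T]$ is a pair $(\rho,u)$ with $\rho$ continuous and positive, $u\in E_T$, and $\sup_j\|(\log(\rho/\rho_0))^j\|_{L^\infty W^{1,q}}<\infty$, which satisfies (1.1), (1.3) and the initial conditions.

**Theorem 1.2.** *Let $\rho_0$ satisfy (S) or (F), and let $u_0\in\mathcal D$. Then there is a unique strong solution on some interval $[0,T]$, where $T>0$ depends on $u_0$ only through a bound for $\|u_0\|_{\mathcal D}$. Moreover:*

1. *In case (S), $|u|\le C\rho_0^{(\nu-1)(1-\delta)/2}$. Hence $(\rho,u)\to(0,0)$ at infinity if $\rho_0\to0$ and $\nu>1$.*
2. *In case (F), $\sqrt\rho\,u\in L^\infty L^2(\Omega)$, $\rho^{\delta/2}Q(u)\in L^2L^2(\Omega)$, and $N\in L^2(0,T)$.*

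**Theorem 1.3.** *Let $\rho_0$ be smooth and positive, with $\rho_0=r^{-\ell}$ for large $r$. Suppose that $\varkappa>0$ and $4\alpha+(m+2)\beta<0$. Let $0\le a<\varkappa$ and $p=2\varkappa/(\varkappa-a)$. Then there is a smooth $u_0$, vanishing near $\Gamma$, with $|\nabla^ku_0|\le C_k\langle x\rangle^{1-a-k}$ for all $k$, and with the following property. For no $T>0$ does (1.1) have a distributional solution with data $(\rho_0,u_0)$ such that $\rho$ is locally bounded, $u\cdot n=0$ on $\Gamma$, and $N\in L^p(0,T)$.*

For $a=0$ we have $p=2$, and $u_0$ has finite energy and belongs to $\mathcal D$. So Theorem 1.2 is false in this range.

**Remark 1.4.** For power-like densities, the two theorems identify the critical rate:
$$\ell_*=\infty\quad(\beta\ge0),\qquad \ell_*=\max\Big\{\frac2{1-\delta},\ \frac{4\alpha-2|\beta|}{\delta|\beta|}\Big\}\quad(\beta<0).$$
The problem is solvable for $0<\ell<\ell_*$ and in general is not for $\ell>\ell_*$. Since $\ell_*\ge6$, finite mass is allowed for all parameters in (1.2). Under the Bresch–Desjardins relation $\beta=2(\delta-1)\alpha$, the two entries of the maximum coincide, and the exact range is $\ell\le2/(1-\delta)$. The case $\varkappa>0$, $4\alpha+(m+2)\beta=0$ remains open.

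**Remark 1.5.** The data of [11] satisfy (S) and lie in $\mathcal D$ with $\nu=0$. The data of [14] do so with $\nu=2$, by interior $H^2$ estimates for the Lamé operator. The solution of [14] is a strong solution with $\nu=0$, so it coincides with ours. We do not reprove the higher regularity obtained in those papers under their stronger hypotheses.

**Remark 1.6.** In case (F), membership in $E_T$ means that $u=O(r^{1-\nu})$ in the $L^2_t$ sense. This gives $u\to0$ when $m<1$. For $m\ge1$ we do not claim that $u\to0$. The solution is already unique without that condition.

**Structure of the Paper.** Section 2 collects the tools. Theorem 1.2 is proved in Section 3 and Theorem 1.3 in Section 4.

## 2. Preliminaries

By (1.2), $Q(v):\nabla\bar v\ge c|Q(v)|^2$. The kernel $\mathcal K$ of $Q$ consists of the rigid motions if $2\alpha+3\beta>0$, and of the conformal Killing fields otherwise. It is finite-dimensional and is spanned by homogeneous polynomial fields of degree at most $2$.

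On a bounded connected Lipschitz domain we have Korn's inequalities (see [3] for the conformal case):
$$\|v\|_{H^1}\le C(\|Q(v)\|_{L^2}+\|v\|_{L^2}),\qquad \inf_{k\in\mathcal K}\|v-k\|_{H^1}\le C\|Q(v)\|_{L^2}.\tag{2.1}$$
With the trace inequality, they give for every $\epsilon'>0$
$$\|v\|^2_{L^2(\Gamma)}\le\epsilon'\|Q(v)\|^2_{L^2(U_0)}+C_{\epsilon'}\|v\|^2_{L^2(U_0)}.\tag{2.2}$$

**Lemma 2.1.** *In case (F), let $a_j=\|u^j\|_{H^1}$, $s_j=\|Q(u^j)\|_{L^2}$ and $\theta\in\mathbb R$. Suppose that $2^{j\theta'}a_j$ is bounded for every $\theta'<\theta$. Then, with $C$ independent of $j\ge J\ge1$,*
$$2^{j\theta}a_j\le C\Big(2^{J\theta}a_J+\sum_{i\ge J}2^{i\theta}s_i\Big).$$

*Proof.* Choose $k_j\in\mathcal K$ with $\|(u-k_j)^j\|_{H^1}\le Cs_j$, and let $k_{j,d}$ be its homogeneous part of degree $d$. Since consecutive annuli overlap,
$$|k_{j,d}|\le C2^{-j(d-1)}a_j,\qquad |k_{j+1,d}-k_{j,d}|\le C2^{-j(d-1)}(s_j+s_{j+1}).$$
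If $d-1+\theta>0$, then $k_{j,d}\to0$, and we sum the differences from $j$ to $\infty$. Otherwise we sum them from $J$ to $j$. In both cases $2^{j(d-1+\theta)}|k_{j,d}|$ is bounded by the asserted right-hand side. ∎

The next lemma is the maximal regularity theorem for the Lamé system. See [4, 17] for the general theory, [5] for no-slip conditions and [16] for slip conditions. The terms containing $\nabla\varrho$ and $\vartheta$ are lower-order perturbations.

**Lemma 2.2.** *Let $\mathcal O$ be a bounded smooth domain, with one of the conditions (1.3) on each boundary component. Let $p\in\{2,q\}$ and $\|\log\varrho\|_{W^{1,q}(\mathcal O)}\le K$. There are $\omega,C>0$, depending on $\varrho$ only through $K$, with the following property. If $v_0\in B^1_{p,2}$ satisfies the essential boundary conditions and $f\in L^2(\mathbb R_+;L^p)$, then*
$$\varrho^{1-\delta}v_t-\varrho^{-\delta}\operatorname{div}(\varrho^\delta Q(v))+\omega v=f,\qquad v(0)=v_0,$$
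*has a unique solution on $\mathbb R_+$, and*
$$\|v_t\|_{L^2L^p}+\|v\|_{L^2W^{2,p}}+\|v\|_{L^\infty W^{1,p}}\le C(\|f\|_{L^2L^p}+\|v_0\|_{B^1_{p,2}}).$$

Finally, consider on $\mathbb R^3\setminus\{0\}$ the homogeneous elliptic operator
$$\mathcal Av=-\rho_*^{-\delta}\operatorname{div}(\rho_*^\delta Q(v)).$$
A *power solution* with *exponent* $\lambda\in\mathbb C$ is a nonzero solution of $\mathcal Av=0$ of the form $r^\lambda\sum_{k\le k_0}(\log r)^k\Phi_k(x/r)$. Put
$$|f|_\theta=\|r^{\theta-3/2}f\|_{L^2(\mathbb R^3)},\qquad \|v\|_{\mathcal H_\theta}=|v/r|_\theta+|\nabla v|_\theta+|r\nabla^2v|_\theta .$$

**Lemma 2.3** (Kondrat'ev [7]; see [8, §6.1], [15]). *Each bounded vertical strip contains finitely many exponents, and their power solutions span a finite-dimensional space. Let $\theta_1<\theta_2$, and suppose that no exponent has real part $1-\theta_1$ or $1-\theta_2$. If $v\in\mathcal H_{\theta_1}$ and $|r\mathcal Av|_{\theta_2}<\infty$, then $v=\Sigma+v'$, where $\Sigma$ is a sum of power solutions with $1-\theta_2<\operatorname{Re}\lambda<1-\theta_1$, and*
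$$\|\Sigma\|+\|v'\|_{\mathcal H_{\theta_2}}\le C(|r\mathcal Av|_{\theta_1}+|r\mathcal Av|_{\theta_2}).$$

## 3. Existence of Strong Solutions

### 3.1. Reformulation

We first choose a reference density $\bar\rho$. In case (S), let $\bar\rho=\rho_0$ and $\iota=0$.

In case (F), let $\iota\in(0,1)$ be a small number, to be fixed in §3.4. Choose $R_1$ so large that $\|g^j\|_{W^{1,q}}\le\iota$ whenever $U_j$ meets $\{r\ge R_1\}$. Put $\bar\rho=\rho_0\exp(-\chi(x/R_1)g)$, where $\chi$ is smooth, $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$. Thus $\bar\rho=\rho_*$ for $r\ge2R_1$. In §§3.1–3.4, constants $C$ are independent of $\iota$, $R_1$ and $T$.

Set $\sigma=\log(\rho/\bar\rho)$. As in [10, 11], we normalize the viscous term, here by multiplying the momentum equation by $\bar\rho^{1-\delta}/\rho$. This gives
$$\mathcal Lu:=\bar\rho^{1-\delta}u_t-\bar\rho^{-\delta}\operatorname{div}(\bar\rho^\delta Q(u))=\mathcal G(\rho,u),$$
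where
$$\begin{aligned}\mathcal G(\rho,u)={}&(e^{(\delta-1)\sigma}-1)\bar\rho^{-\delta}\operatorname{div}(\bar\rho^\delta Q(u))+\delta e^{(\delta-1)\sigma}Q(u)\nabla\sigma\\&-\bar\rho^{1-\delta}u\cdot\nabla u-A\gamma\bar\rho^{1-\delta}\rho^{\gamma-1}\nabla\log\rho .\end{aligned}\tag{3.1}$$
The first two terms involve $u$ only through $Q(u)$. This is why rotation at infinity does no harm.

### 3.2. Linearization

**Proposition 3.1.** *There are $C_0$, independent of $\iota$ and $R_1$, and $T_0>0$, depending on $R_1$, such that the following holds for $T\le T_0$. For $u_0\in\mathcal D$ and $f\in F_T$, the problem $\mathcal Lu=f$, $u(0)=u_0$, (1.3) has a unique solution in $E_T$, and*
$$\|u\|_{E_T}\le C_0(\|u_0\|_{\mathcal D}+\|f\|_{F_T}).$$

The proof is completed in §3.3. Consider the $H^1$ fields with bounded support that satisfy the essential part of (1.3). Let $V$ be their closure in the norm $(\int\bar\rho|u|^2+\bar\rho^\delta|Q(u)|^2)^{1/2}$. The spatial part of $\bar\rho^\delta\mathcal L$ corresponds to the form
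$$\mathfrak a(u,v)=\int_\Omega\bar\rho^\delta Q(u):\nabla\bar v+2\alpha\int_\Gamma\bar\rho^\delta\vartheta u\cdot\bar v .$$
By (2.2), $\mathfrak a$ is bounded on $V$ and becomes coercive after adding a multiple of $\int\bar\rho|u|^2$. So if $u_0=0$ and $f$ has bounded support, Lions' theorem gives an *energy solution* with values in $V$.

**Lemma 3.2.** *A weak solution $u\in L^2H^1_{\rm loc}(\overline\Omega)$ of $\mathcal Lu=f$, $u(0)=0$, (1.3) satisfies*
$$[u]_j\le C\sum_{i\sim j}\big(\|f^i\|_{L^2L^q}+\|u^i\|_{L^2H^1}\big),\tag{3.2}$$
*and, for $j\ge1$,*
$$\|Q(u^j)\|_{L^2W^{1,q}}+\tau_j\|u^j_t\|_{L^2L^q}\le C\sum_{i\sim j}\big(\|f^i\|_{L^2L^q}+\|Q(u^i)\|_{L^2L^2}\big).\tag{3.3}$$

*Proof.* With $\varrho=\bar\rho^j/\sup_{U_j}\rho_0$, the equation reads
$$\tau_j\varrho^{1-\delta}u^j_t-\varrho^{-\delta}\operatorname{div}(\varrho^\delta Q(u^j))=f^j .$$
Pass to the time variable $t/\tau_j$ and add $\omega u^j$ to both sides. Multiply by a cutoff supported in the enlarged patch, equal to $1$ near $\Gamma$ if $j=0$. Since $3<q\le6$, the commutators are bounded in $L^2$ by the $H^1$ norm of $u^j$, and in $L^q$ by its $H^2$ norm. Apply Lemma 2.2 with $p=2$, and then with $p=q$ and a smaller cutoff. By uniqueness of weak solutions, this proves (3.2).

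For (3.3), fix $0\le\phi\in C_c^\infty(U)$, $\phi\neq0$, and let $\Pi$ be the orthogonal projection onto $\mathcal K$ for the form $\int\phi\varrho\,v\cdot k$. Testing with $\phi\varrho^\delta k$, $k\in\mathcal K$, gives
$$\tau_j|\partial_t\Pi u^j|\le C(\|f^j\|_{L^2}+\|Q(u^j)\|_{L^2}).$$
The field $u^j-\Pi u^j$ solves the same equation with force $f^j-\tau_j\varrho^{1-\delta}\partial_t\Pi u^j$. By (2.1), its $H^1(U^*)$ norm is at most $C\|Q(u^j)\|_{L^2(U^*)}$. Apply the first part of the proof to this field. ∎

### 3.3. A priori estimates

**3.3.1. The exponents at infinity.** Let $b$ be constant, and put
$$c_1=2\alpha+\beta,\quad c_2=2\alpha+3\beta,\quad c_3=2\alpha+m\beta,\quad \Theta=(\lambda-1)(m-2-\lambda).$$
Then $\mathcal Av=-c_1\nabla\operatorname{div}v+\alpha\operatorname{curl}\operatorname{curl}v+\frac mrQ(v)e_r$.

Let $Y$ be a spherical harmonic of degree $k$, let $\Lambda=k(k+1)$, and let $\nabla_S$ be the gradient on the unit sphere. For $v=r^\lambda(y_1Ye_r+y_2\nabla_SY)$ and $d=(\lambda+2)y_1-\Lambda y_2$, we have
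$$\begin{aligned}
\operatorname{div}v&=r^{\lambda-1}d\,Y,\\
\operatorname{curl}\operatorname{curl}v&=r^{\lambda-2}\big(y_1-(\lambda+1)y_2\big)(\Lambda Ye_r+\lambda\nabla_SY),\\
Q(v)e_r&=r^{\lambda-1}\big[(2\alpha\lambda y_1+\beta d)Ye_r+\alpha(y_1+(\lambda-1)y_2)\nabla_SY\big].
\end{aligned}$$
Hence, for $k\ge1$, $r^2\mathcal A$ acts on $(y_1,y_2)$ by the matrix
$$\begin{pmatrix}c_1\Theta+mc_2+\alpha\Lambda&\Lambda\big((\alpha+\beta)(\lambda-1)-c_3\big)\\ (\alpha+\beta)(m-2-\lambda)-c_3&\alpha(\Theta-2)+c_1\Lambda\end{pmatrix}.$$
Its determinant is $\alpha\Delta_k$, where
$$\Delta_k=(\Theta+\Lambda-2)\big(c_1(\Theta+\Lambda)+mc_2\big)+\Lambda(m-2)\big(4\alpha+(m+2)\beta\big).\tag{3.4}$$
For $k=0$, $r^2\mathcal A$ is multiplication by $c_1\Theta+mc_2$. On $r^\lambda e_r\times\nabla_SY$, $k\ge1$, it is multiplication by $\alpha(\Theta+\Lambda-2)$.

**Lemma 3.3.** *Let $m>3$, let $b$ be constant, and assume $4\alpha+(m+2)\beta>0$. Then every power solution with $1\le\operatorname{Re}\lambda<m-2$ is a linear field in $\mathcal K$.*

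*Proof.* Vector spherical harmonics are complete, and $\mathcal A$ preserves each of the families above. So it suffices to examine the three symbols. In the strip,
$$\operatorname{Re}\Theta=(\operatorname{Re}\lambda-1)(m-2-\operatorname{Re}\lambda)+(\operatorname{Im}\lambda)^2\ge0 .$$
Since $\Lambda\ge2$, $\Delta_k$ is a quadratic polynomial in $\Theta$ with positive coefficients. Its zeros therefore have negative real parts.

The other two symbols vanish only at $\lambda=1$. This happens for $r\,e_r\times\nabla_SY$ with $k=1$, which gives the rotations, and for $k=0$ with $c_2=0$, which gives the dilation. These zeros are simple because $m\neq3$, so no logarithms occur. ∎

In case (F) we now fix $\epsilon$ so small that every exponent with $|\operatorname{Re}\lambda-(1-\nu)|\le\epsilon$ has $\operatorname{Re}\lambda=1-\nu$. This is possible by Lemma 2.3.

**3.3.2. The resolvent estimate.**

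**Lemma 3.4.** *In case (F) there is $z_0$, depending on $R_1$, with the following property. Let $\operatorname{Re}z\ge z_0$, let $f\in L^2$ have bounded support, and let $u\in V$ satisfy*
$$z\int\bar\rho u\cdot\bar v+\mathfrak a(u,v)=\int\bar\rho^\delta f\cdot\bar v\qquad\text{for all }v\in V .$$
*Then*
$$\big\|\,\|Q(u^j)\|_{L^2}\big\|_\star+\sup_jh_j^\nu\|u^j\|_{H^1}\le C\mathcal F,\qquad \mathcal F:=\big\|\,\|f^j\|_{L^2}\big\|_\star .$$

*Proof.* **Step 1: the parabolic region.** Let $\theta_0>0$ be a small constant. Choose $R=h_J$ with $R^\varkappa\le\theta_0|z|<(2R)^\varkappa$. For $z_0$ large, $R\ge2R_1$. Put
$$\psi=\min\{\langle x\rangle,R\}^{\eta-\eta_0},\qquad \mathcal E^2=\int\psi^2\big(|z|\bar\rho|u|^2+\bar\rho^\delta|Q(u)|^2\big).$$
Test with $\psi^2u$, using $|z|I_1+I_2\le\sqrt2\,|zI_1+I_2|$ for $I_1,I_2\ge0$. On the support of $\nabla\psi$,
$$\bar\rho^\delta|\nabla\psi|^2\le C\langle x\rangle^{\varkappa}\bar\rho\psi^2\le C\theta_0|z|\bar\rho\psi^2 .$$
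So the commutator is absorbed once $\theta_0$ is fixed small. The boundary term is absorbed by (2.2) for large $z_0$. Therefore
$$\mathcal E^2\le C\int\psi^2\bar\rho^\delta|f||u|.\tag{3.5}$$

On $U_j$, $h_j^3\bar\rho^\delta$ is comparable to $h_j^{2\eta_0}$. Also $|z|\tau_j\ge c$ for $j\le J$. Thus (2.1) gives
$$\sum_{j\le J}h_j^{2\eta}\|u^j\|_{H^1}^2+R^{2\eta}\sum_{j\ge J}2^{2(j-J)\eta_0}\|Q(u^j)\|_{L^2}^2\le C\mathcal E^2.\tag{3.6}$$
Apply Lemma 2.1 and the Cauchy–Schwarz inequality to fields with bounded support, and pass to the limit in $V$. For every $\theta<\eta_0$ this yields
$$R^\eta\|u^j\|_{H^1}\le C_\theta2^{-(j-J)\theta}\mathcal E,\qquad j\ge J.\tag{3.7}$$
Take $2\eta_0-\eta<\theta<\eta_0$. By (3.6) and (3.7), the right side of (3.5) is at most
$$C\mathcal F\mathcal E\Big(1+\sum_{j>J}2^{(j-J)(2\eta_0-\eta-\theta)}\Big).$$
Hence $\mathcal E\le C\mathcal F$. This proves the lemma on the patches with $j\le J+1$.

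**Step 2: the elliptic region.** Let $v(y)=\chi_1(y)R^{\eta-1}u(Ry)$, where $\chi_1$ is smooth, vanishes for $|y|\le2$ and equals $1$ for $|y|\ge3$. Then
$$\mathcal Av=\tilde f-zR^{-\varkappa}\rho_*^{1-\delta}v,\qquad |z|R^{-\varkappa}\le C,\qquad |r\tilde f|_\eta\le C\mathcal F,$$
and $v,\tilde f$ vanish for $|y|<2$. Since $\rho_*^{1-\delta}\le Cr^{-2-\varkappa}$,
$$|r\mathcal Av|_{\theta'}\le C(\mathcal F+\|v\|_{\mathcal H_\theta})\qquad\text{whenever }\theta'\le\min\{\eta,\theta+\varkappa\}.\tag{3.8}$$
By (3.7) and interior $H^2$ estimates, $\|v\|_{\mathcal H_\theta}\le C_\theta\mathcal F$ for all $\theta<\eta_0$.

We claim that $\|v\|_{\mathcal H_{\nu-\epsilon}}\le C\mathcal F$. If $m\le3$, this is already known, since $\nu=\eta_0$. If $m>3$, then $1<1-\eta_0<m-2$, and by Lemma 3.3 there are no exponents with $1<\operatorname{Re}\lambda<m-2$. Start with $\theta$ just below $\eta_0$. By (3.8) and Lemma 2.3 we may increase $\theta$ in steps of size at most $\varkappa$, and we reach $-\epsilon$ after finitely many steps. This proves the claim.

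Since $2\epsilon<\varkappa$, one more application gives $v=\Sigma+v'$ with $\|\Sigma\|+\|v'\|_{\mathcal H_\eta}\le C\mathcal F$. Here $\Sigma$ is a sum of power solutions with $\operatorname{Re}\lambda=1-\nu$.

In fact $Q(\Sigma)=0$. For $m>3$ this is Lemma 3.3. For $m\le3$, both $Q(v)$ and $Q(v')$ are square integrable against $r^{2\eta_0-3}$ near infinity. But $Q(\Sigma)$ is a finite sum of terms $r^{-\eta_0+i\xi}(\log r)^k\Phi(y/r)$ with $\xi$ real, and such a sum has this integrability only if it vanishes.

So $\Sigma\in\mathcal K$, and $\Sigma$ is homogeneous of degree $1-\nu$. It follows that $|Q(v)|_\eta\le C\mathcal F$ and
$$\|u^j\|_{H^1}\le CR^{-\eta}2^{-(j-J)\nu}\mathcal F\le Ch_j^{-\nu}\mathcal F,\qquad j\ge J+2 .$$
Scaling back completes the proof. ∎

**3.3.3. Proof of Proposition 3.1.** Take a partition of unity $\chi_j$ subordinate to the patches, with uniformly smooth rescalings and $\chi_0=1$ near $\Gamma$. On each patch, use Lemma 2.2 with $\varrho=1$, $f=0$ and time variable $t/\tau_j$ to extend a cutoff of $u_0$ that agrees with $u_0$ on $\operatorname{supp}\chi_j$. Gluing with the $\chi_j$ gives a field $u^*$ which satisfies (1.3), $u^*(0)=u_0$, and
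$$\|u^*\|_{E_T}+\|\mathcal Lu^*\|_{F_T}\le C\|u_0\|_{\mathcal D}.$$
So we may assume $u_0=0$. By truncation and weak compactness, it suffices to prove the estimate for the energy solution when $f$ has bounded support.

*Case (S).* Since $\tau_j$ is comparable to $1$, (3.2) gives
$$[u]_j\le C\sum_{i\sim j}\big(\|f^i\|_{L^2L^q}+\sqrt T\,[u]_i\big).$$
As $\rho_0\ge c\langle x\rangle^{-2/(1-\delta)}$, the energy bound and (3.2) show that $[u]_j$ grows at most polynomially in $\langle x_j\rangle$. Multiply by $h_j^\nu\min\{1,(R/\langle x_j\rangle)^K\}$, with $K$ fixed and large. These weights are comparable on neighbouring patches, uniformly in $R$. Take the supremum over $j$, absorb the last term for small $T$, and let $R\to\infty$. The same argument applies to every solution in $E_T$, which gives uniqueness.

*Case (F).* Extend $f$ by zero for $t>T$ and take the Laplace transform on the line $\operatorname{Re}z=1/T\ge z_0$. Lemma 3.4 and Plancherel's theorem give
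$$\big\|\,\|Q(u^j)\|_{L^2L^2}\big\|_\star+\sup_jh_j^\nu\|u^j\|_{L^2H^1}\le C\|f\|_{F_T}.$$
Lemma 3.2 then gives the estimate in $E_T$.

For uniqueness, test the homogeneous equation with $\bar\rho^\delta u$ times a cutoff at radius $h_j$. The term containing the gradient of the cutoff is $O(h_j^{2\eta_0-\eta-\nu})$, which tends to zero. Then (2.2) and Gronwall's inequality give $u=0$. ∎

### 3.4. Construction of the nonlinear solution

Let $M=2C_0(\|u_0\|_{\mathcal D}+1)$ and
$$\mathcal B=\{v\in E_T:\ \|v\|_{E_T}\le M,\ v\cdot n=0\text{ on }\Gamma\}.$$
By the Aubin–Lions lemma, this convex set is compact in $L^2(0,T;C^1_{\rm loc}(\overline\Omega))$.

Let $v\in\mathcal B$, and suppose that $d=\sqrt TM$ is small. Since $\|v^j\|_{L^1W^{2,q}}\le Cd$, the flow $X$ of $v$ consists of $C^1$ diffeomorphisms of $\overline\Omega$, and on $U_j$
$$h_j^{-1}|X-x|+|\nabla X-\mathbb I_3|\le Cd .$$
The solution of $\rho_t+\operatorname{div}(\rho v)=0$, $\rho(0)=\rho_0$, is given by
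$$\sigma(t,X(t,x))=\sigma(0,x)+\log\bar\rho(x)-\log\bar\rho(X(t,x))-\int_0^t(\operatorname{div}v)(s,X(s,x))\,ds .$$
Using Morrey's inequality for $\log\bar\rho$, and differentiating the formula, we get
$$\|\sigma\|_{L^\infty}\le C(\iota+d^{1-3/q}),\qquad \|\nabla\sigma^j\|_{L^\infty L^q}\le C.\tag{3.9}$$
In case (F), $|\nabla^2\log\bar\rho|\le Cr^{-2}$ for $r\ge2R_1$. So there is $J_1$, depending on $R_1$, such that
$$\|\nabla\sigma^j\|_{L^\infty L^q}\le C(\iota+d)\qquad\text{for }j\ge J_1.\tag{3.10}$$
In case (S), put $J_1=\infty$.

We estimate the four terms of $\mathcal G(\rho,v)$ in (3.1). Below, $o(1)$ refers to $T\to0$ with $\iota$ and $M$ fixed, uniformly on $\mathcal B$.

1. By (3.9), the first term has $F_T$ norm at most $C(\iota+d^{1-3/q})M$.
2. For the second term, the patches with $j\ge J_1$ contribute at most $C(\iota+d)M$, by (3.10). The others contribute $o(1)$, because the Gagliardo–Nirenberg inequality gives
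$$\|\nabla v^j\|_{L^2L^\infty}\le C(T/\tau_j)^{(q-3)/(2q)}[v]_j .$$
3. On $U_j$, the third term is bounded by
$$C\tau_j\|v^j\|_{L^\infty L^\infty}\|\nabla v^j\|_{L^2L^q}\le C\min\{T,\tau_j\}^{1/2}[v]_j^2 .$$
Its $F_T$ norm is $o(1)$. In case (F) this follows by dominated convergence, since $\eta-\nu<\varkappa/2$.
4. On $U_j$, the fourth term is bounded by $C\sqrt T\,\tau_jh_j^{-2}$, since $\gamma\ge1$ and $\rho_0$ is bounded. As $\eta\le2$, its $F_T$ norm is $O(\sqrt T)$.

Thus $\|\mathcal G(\rho,v)\|_{F_T}\le C_1\iota M+o(1)$, with $C_1$ independent of $\iota$. Fix $\iota$ with $C_0C_1\iota\le1/4$, and then fix $T$ small. By Proposition 3.1, the solution $u=\mathcal Sv$ of $\mathcal Lu=\mathcal G(\rho,v)$, $u(0)=u_0$, (1.3) belongs to $\mathcal B$.

The map $\mathcal S$ is continuous. Indeed, let $v_k\to v$ in $\mathcal B$. The flows and the functions $\sigma_k$ converge locally uniformly, while $\nabla\sigma_k$ and $\nabla^2v_k$ converge weakly on bounded sets. Hence $\mathcal G(\rho_k,v_k)\to\mathcal G(\rho,v)$ in distributions. By linear uniqueness, every limit point of $\mathcal Sv_k$ equals $\mathcal Sv$.

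The Schauder–Tychonoff theorem now gives a fixed point. By (3.9), it is a strong solution.

### 3.5. Uniqueness

Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be strong solutions with the same data. Put
$$w=u_1-u_2,\qquad \varsigma=\log(\rho_1/\rho_2),\qquad \dot u_2=\partial_tu_2+u_2\cdot\nabla u_2,$$
and $G=(\rho_1^\delta-\rho_2^\delta)Q(u_2)-(P_1-P_2)\mathbb I_3$. Then
$$\rho_1(w_t+u_1\cdot\nabla w)-\operatorname{div}(\rho_1^\delta Q(w)+G)=-\rho_1w\cdot\nabla u_2-(\rho_1-\rho_2)\dot u_2,\tag{3.11}$$
$$\varsigma_t+u_1\cdot\nabla\varsigma=-\operatorname{div}w-w\cdot\nabla\log\rho_2 .\tag{3.12}$$
Time norms are now taken over $(0,t_1)$, and $o(1)$ refers to $t_1\to0$. Constants may depend on the norms of the two solutions.

**Step 1: the norms.** Let $\Psi=\langle x\rangle^{-4}$ and $\omega_j=1$ in case (S). Let $\Psi=1$ and $\omega_j=h_j^{-\epsilon}$ in case (F). Put
$$\mu_j=h_j^3\sup_{U_j}\Psi\rho_0^\delta,\qquad W_j=\|w^j\|_{L^2H^1},$$
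$$\mathcal E^2=\sup_t\int\Psi\rho_0|w|^2+\iint\Psi\rho_0^\delta|Q(w)|^2 .$$
In case (S), $\mathcal E$ is finite because $\sum\mu_j<\infty$. In case (F), $\mu_j$ is comparable to $h_j^{2\eta_0}$, and every $u\in E_T$ satisfies
$$\tau_j\|u^j(t)\|_{L^2}^2\le\tau_j\|u^j(0)\|_{L^2}^2+Ch_j^{-\eta-\nu}.\tag{3.13}$$
Since $\eta>\eta_0$ and $\eta+\nu>2\eta_0$, $\mathcal E$ is again finite.

We claim that
$$\sum_j\mu_j\omega_jW_j^2\le C\mathcal E^2,\qquad \sum_j\mu_j\omega_j\|w^j\|^2_{L^2L^2}=o(1)\mathcal E^2.\tag{3.14}$$
In case (S) this follows from (2.1). In case (F), Lemma 2.1 with $\theta=\eta_0-\epsilon/4$, applied for almost every $t$, gives $\mu_jW_j^2\le Ch_j^{\epsilon/2}\mathcal E^2$. Also $\mu_j\|w^j\|^2_{L^2L^2}\le Ct_1\tau_j^{-1}\mathcal E^2$. These two bounds imply (3.14).

Integrating (3.12) along the flow of $u_1$, and using $H^1\cdot L^q\subset L^2$, we also get
$$\|\varsigma^j\|_{L^\infty L^2}\le C\sqrt{t_1}\sum_{i\sim j}W_i .\tag{3.15}$$

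**Step 2: the density on the boundary.** This step is needed only for slip conditions. Let $\xi_i=\rho_i^\delta$ and $\xi=\xi_1-\xi_2$. We show that
$$\sup_t\|\xi(t)\|_{H^{-1/2}(\Gamma)}\le C\mathcal E .\tag{3.16}$$
The idea is to combine the continuity equation with the normal stress, in the manner of Matsumura and Nishida [9].

Put $\mathbb S_i=\xi_iQ(u_i)-P_i\mathbb I_3$ and $c_4=(2\alpha+\beta)/\delta$. On $\Gamma$,
$$n\cdot Q(u_i)n=(2\alpha+\beta)\operatorname{div}u_i-2\alpha\operatorname{div}_\Gamma u_i .$$
The continuity equation, integrated along the trajectories that lie in $\Gamma$, therefore gives
$$c_4\big(\partial_t\xi_i+\operatorname{div}_\Gamma(\xi_iu_i)\big)=(c_4-2\alpha)\xi_i\operatorname{div}_\Gamma u_i-P_i-n\cdot\mathbb S_in .$$
Given $t_2\le t_1$ and a smooth $\phi$, let $\psi$ solve $\psi_t+u_1\cdot\nabla\psi=0$ with $\psi(t_2)=\phi$. Subtract the two equations above and test with $\psi$:
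$$\begin{aligned}c_4\int_\Gamma\xi(t_2)\phi=\int_0^{t_2}\!\!\int_\Gamma\Big[&c_4\xi_2w\cdot\nabla\psi+(c_4-2\alpha)\psi\,(\xi\operatorname{div}_\Gamma u_1+\xi_2\operatorname{div}_\Gamma w)\\&-\psi(P_1-P_2)-\psi\,n\cdot(\mathbb S_1-\mathbb S_2)n\Big].\end{aligned}$$
For small $t_1$, $\|\psi(t)\|_{H^1(\Omega\cap B_{2R_0})}\le C\|\phi\|_{H^1(U_0)}$.

To bound the last term, test (3.11) with $\psi\tilde n$, where $\tilde n$ is a smooth extension of $n$ supported in $B_{2R_0}$. Since $\psi$ is transported by $u_1$, the first term of (3.11) contributes
$$\int\rho_1\psi\,w\cdot\tilde n\,\Big|_{t=t_2}-\iint\rho_1\psi\,w\cdot(u_1\cdot\nabla\tilde n).$$
By (3.14) and (3.15), this and all other interior terms are at most $C\mathcal E\|\phi\|_{H^1}$. Hence so is the last term above.

For the remaining terms, use the duality of $H^{\pm1/2}(\Gamma)$ and the fact that $W^{1,q}$ functions are multipliers on $H^1$. Note that $P_1-P_2$ is $\xi$ times such a function. We obtain
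$$\|\xi(t_2)\|_{H^{-1/2}}\le C\mathcal E+C\int_0^{t_2}(1+\|u_1\|_{W^{2,q}(U_0)})\|\xi\|_{H^{-1/2}}\,dt .$$
Gronwall's inequality gives (3.16).

**Step 3: the energy estimate.** Test (3.11) with $\Psi w$. A cutoff at infinity can be removed because $\sum\mu_j<\infty$ in case (S), and because $\eta+\nu>2\eta_0$ in case (F). The definition of $E_T$ gives
$$\|Q(u_2^j)\|_{L^2L^\infty}+\tau_j\|\dot u_2^j\|_{L^2L^3}+\tau_j\|\nabla u_2^j\|_{L^\infty L^3}+\sup_{U_j}\rho_0^{\gamma-\delta}\le C\omega_j .$$
In case (S) we also have $|u_1|\le Ch_j$ and $|\nabla\Psi|\le C\Psi/h_j$ on $U_j$. By Hölder's inequality and $H^1\subset L^6$, the interior error terms are at most
$$C\sum_j\mu_j\omega_jW_j\big(\|w^j\|_{L^2L^2}+\|\varsigma^j\|_{L^\infty L^2}\big).$$
By (3.14) and (3.15), this is $o(1)\mathcal E^2$.

The boundary terms are multiples of $\iint_\Gamma\Psi\xi_1\vartheta w\cdot w$ and $\iint_\Gamma\Psi\xi\,\vartheta u_2\cdot w$. The first is $o(1)\mathcal E^2$ by (2.2). The second is at most $C\sqrt{t_1}\,\mathcal E^2$ by (3.16).

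Thus $\mathcal E^2\le o(1)\mathcal E^2$, and the solutions agree on $[0,t_1]$. The length $t_1$ depends only on their norms, so the argument can be repeated up to time $T$.

### 3.6. The proof of Theorem 1.2

Existence and uniqueness were shown in §§3.4–3.5. Assertion 1 follows from $\|u^j\|_{L^\infty L^\infty}\le Ch_j^{-\nu}$.

In case (F), the kinetic energy is bounded by (3.13), and the dissipation is finite because $\eta>\eta_0$. For almost every $t$, Lemma 2.1 applies with $\theta=0$. Together with interior estimates for the elliptic operator $\operatorname{div}Q$, it gives
$$N(t)\le C\Big(\|u^0\|_{W^{2,q}}+\|u^1\|_{W^{2,q}}+\sum_j\|Q(u^j)\|_{W^{1,q}}\Big).$$
The right side belongs to $L^2(0,T)$ because $\eta>0$. ∎

## 4. Non-existence beyond the Critical Rate

Assume the hypotheses of Theorem 1.3. Then $m>4$, since $|\beta|\le2\alpha/3$.

**Lemma 4.1.** *There is a nonzero real smooth solution of*
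$$\operatorname{div}(r^{-m}Q(Z))=r^{-\ell}Z\quad\text{in }\mathbb R^3\setminus\{0\}\tag{4.1}$$
*such that $|Z|+r|\nabla Z|$ is $O(r^K)$ as $r\to0$ for every $K$, and is $O(r^{m-2-\epsilon'})$ as $r\to\infty$ for some $\epsilon'>0$.*

*Proof.* We look for $Z=y_1(r)Ye_r+y_2(r)\nabla_SY$ with $Y=x_3/r$. Then (4.1) is a linear system of ordinary differential equations with a four-dimensional solution space.

In the variable $\log r$, it is a constant-coefficient system with an $O(r^{-\varkappa})$ perturbation. By (3.4), the characteristic roots are the zeros of
$$\Delta_1=(\Theta+m-2)\big(c_1\Theta+2(4\alpha+(m+2)\beta)\big).$$
These are $0$, $m-1$, and two roots at which $\Theta>0$. For the latter two, $\lambda-1$ and $m-2-\lambda$ have positive sum and positive product, so $1<\operatorname{Re}\lambda<m-2$. Thus three roots have real part below $m-2$. By Perron's theorem [6, Ch. X], a three-dimensional space of solutions has the required behaviour at infinity.

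Next, minimize
$$\int_{B_1}\big(r^{-\ell}|Z|^2+r^{-m}Q(Z):\nabla Z\big)$$
with prescribed values $(y_1(1),y_2(1))$, over the closure in this norm of the fields of the above form that vanish near $0$. This gives a two-dimensional space of solutions.

Test the equation with $\phi^2\min\{r^{-K},L\}^2Z$, where $\phi$ is a radial cutoff to a small ball depending on $K$. Since $r^{-m-2}=o(r^{-\ell})$ as $r\to0$, the terms from differentiating $\min\{r^{-K},L\}$ are absorbed. Letting $L\to\infty$ gives $r^{-K}Z\in L^2(B_1)$ for every $K$. Interior estimates on dyadic annuli lose only powers of $r$, so the pointwise decay follows.

Subspaces of dimensions three and two in a four-dimensional space have a nonzero common element. ∎

**Proof of Theorem 1.3.** Choose $0\le\phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ with $c_*:=\int r^{-\ell}\phi|Z|^2>0$. Let $R_k=k!$ and, with $k_0$ large, put
$$u_0(x)=\sum_{k\ge k_0}R_k^{1-a}(\phi Z)(x/R_k).$$
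This field has the stated bounds. Suppose that a solution exists with $N\in L^p(0,T)$, and put $d(t)=\int_0^tN$. The density is given by the formula along characteristics. Since $|\nabla\log\rho_0|\le C/\langle x\rangle$, it follows that
$$|\rho/\rho_0-1|+|\rho^\delta/\rho_0^\delta-1|\le Cd(t).\tag{4.2}$$

Let $R=R_k$ and $\tau=R^{-\varkappa}$. We use the test function
$$\zeta=\chi_2(t)\chi_3(x)e^{-t/\tau}Z(x/R).$$
Here $\chi_2=1$ near $0$ and $\chi_2=0$ near $T$. The cutoff $\chi_3$ equals $1$ for large $r$ and is supported in a region of $\Omega$ where $\rho_0=r^{-\ell}$. By Lemma 4.1,
$$\int(r^{-m}+r^{2-\ell}+r^{-\ell\gamma})(|Z|/r+|\nabla Z|)\,dx<\infty .$$
This justifies the use of $\zeta$ and the integration by parts below, and it gives the spatial bounds that follow. The momentum equation yields
$$-\int\rho_0u_0\cdot\zeta(0)=\iint\rho u\cdot\zeta_t+\big(\rho u\otimes u-\rho^\delta Q(u)+P\mathbb I_3\big):\nabla\zeta .\tag{4.3}$$

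Since $R_{k+1}/R_k\to\infty$, only the $k$-th term of $u_0$ contributes to leading order. Hence
$$\int\rho_0u_0\cdot\zeta(0)=(c_*+o(1))R^{4-\ell-a}=(c_*+o(1))R^{2-m}\tau^{2-2/p}.\tag{4.4}$$

By (4.1), $\rho_0\zeta_t+\operatorname{div}(\rho_0^\delta Q(\zeta))$ vanishes wherever both cutoffs equal $1$. Elsewhere, either $e^{-t/\tau}$ or $Z(x/R)$ decays faster than any power of $R$. Therefore, for every $K$,
$$\iint\rho_0u\cdot\zeta_t-\rho_0^\delta Q(u):\nabla\zeta=O(R^{-K}).$$
By (4.2) and scaling, the rest of the right side of (4.3) is at most
$$CR^{2-m}\Big(\int_0^Te^{-t/\tau}d(t)N(t)\,dt+\tau\int_0^Te^{-t/\tau}N(t)^2\,dt+\tau^2\Big).$$

Now $2\le p<\infty$, $d(t)\le t^{1-1/p}\|N\|_{L^p(0,t)}$, and $\|N\|_{L^p(0,t)}\to0$ as $t\to0$. By Hölder's inequality, the expression in parentheses is $o(\tau^{2-2/p})$. This contradicts (4.4) as $k\to\infty$. ∎

## References

[1] H. Amann, Parabolic equations on uniformly regular Riemannian manifolds and degenerate initial boundary value problems, in *Recent Developments of Mathematical Fluid Mechanics*, Birkhäuser, 2016.

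[2] G.-Q. G. Chen, J. Zhang, S. Zhu, Global regular solutions of the compressible Navier–Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.

[3] S. Dain, Generalized Korn's inequality and conformal Killing vectors, *Calc. Var.* 25 (2006), 535–540.

[4] R. Denk, M. Hieber, J. Prüss, Optimal $L^p$–$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, *Math. Z.* 257 (2007), 193–224.

[5] Y. Enomoto, Y. Shibata, On the $\mathcal R$-sectoriality and the initial boundary value problem for the viscous compressible fluid flow, *Funkcial. Ekvac.* 56 (2013), 441–505.

[6] P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.

[7] V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, *Trudy Moskov. Mat. Obshch.* 16 (1967), 209–292.

[8] V. A. Kozlov, V. G. Maz'ya, J. Rossmann, *Elliptic Boundary Value Problems in Domains with Point Singularities*, AMS, 1997.

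[9] A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, *Comm. Math. Phys.* 89 (1983), 445–464.

[10] Li and Li, On local strong solutions to the Cauchy problem of 3D isentropic compressible Navier–Stokes equations with degenerate viscosities and far field vacuum (2025), as described in [11].

[11] J. Li, B. Lü, B. Yuan, Local well-posedness of strong solutions to the compressible Navier–Stokes equations with degenerate viscosities and far field vacuum in 3D exterior domains, arXiv:2602.04597.

[12] H.-L. Li, Y. Wang, Z. Xin, Non-existence of classical solutions with finite energy to the Cauchy problem of the compressible Navier–Stokes equations, arXiv:1706.01808.

[13] J. Li, Z. Xin, Propagation of uniform boundedness of entropy and inhomogeneous regularities for viscous and heat conductive gases with far field vacuum in three dimensions, arXiv:2111.14057.

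[14] H. Liu, H. Zhong, Well-posedness of the 3-D compressible Navier–Stokes equations with density-dependent viscosities in exterior domains with far-field vacuum, arXiv:2512.07614.

[15] R. Lockhart, R. McOwen, Elliptic differential operators on noncompact manifolds, *Ann. Scuola Norm. Sup. Pisa* 12 (1985), 409–447.

[16] M. Murata, On a maximal $L_p$–$L_q$ approach to the compressible viscous fluid flow with slip boundary condition, *Nonlinear Anal.* 106 (2014), 86–109.

[17] J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016, Chapter 6.

[18] Z. Xin, S. Zhu, Well-posedness of three-dimensional isentropic compressible Navier–Stokes equations with degenerate viscosities and far field vacuum, *J. Math. Pures Appl.* 152 (2021), 94–144.
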